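\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\WW}{\mathcal{W}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{On the senary cubic form of Blomer, Br\"udern and Salberger}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the asymptotic formula, with a power saving error term, for the number of rational points of bounded height on the cubic fourfold $x_1y_2y_3+x_2y_1y_3+x_3y_1y_2=0$.
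\end{abstract}

\maketitle

\section{Introduction}

\subsection{The principal result}
The purpose of this note is to give a short and self-contained proof of the theorem of Blomer, Br\"udern and Salberger \cite{BBS} on the rational points of the cubic fourfold
\begin{equation}\label{cubic}
x_1y_2y_3+x_2y_1y_3+x_3y_1y_2=0
\end{equation}
in $\PP^5$. Write such a point with coprime integral coordinates, and give it the anticanonical height $\max_j\max(|x_j|,|y_j|)^3$. Let $N(P)$ count the rational points on \eqref{cubic} with $y_1y_2y_3\neq0$ and height at most $P$.

\begin{thm}\label{main}
For a certain real polynomial $Q$ of degree $4$ and all $P\ge1$ one has
\[
N(P)=P\,Q(\log P)+O(P^{1-1/1800}).
\]
The polynomial $Q$ has leading coefficient
\begin{equation}\label{constant}
\frac{\pi^2+24\log2-3}{324}\prod_p\Big(1-\frac1p\Big)^5
\Big(1+\frac5p+\frac6{p^2}+\frac5{p^3}+\frac1{p^4}\Big).
\end{equation}
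\end{thm}

With an unspecified positive number in place of $1/1800$, this is \cite[Theorem~1]{BBS}. A separate, geometric part of that paper shows that the formula agrees with the conjectures of Manin \cite{FMT} and Peyre \cite{P}. That part is neither needed nor repeated here.

The original proof lifts the problem to the universal torsor and expresses a smoothed count through Mellin integrals of dimensions ten, eight and six. The smoothing is then removed from the residues case by case, with the help of stationary phase estimates. We know of no other proof of the full statement. Destagnol \cite{De} treats the analogue of \eqref{cubic} in $2n$ variables by elementary counting, with a relative error $O(\log\log P/\log P)$. Takloo-Bighash, Tanimoto and Tschinkel \cite[Theorem~1]{TTT} have recently obtained the leading term, without an error estimate, for a wide class of equivariant compactifications of solvable groups. Bettin and Destagnol \cite{BD} obtain power savings for the varieties that \eqref{cubic} defines in $\PP^2\times\PP^2$ and in $(\PP^1)^3$. The possibility of treating the fourfold by harmonic analysis is raised in both \cite{BBS} and \cite{BD}.

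\subsection{The methods}
We read \eqref{cubic} as
\begin{equation}\label{fractions}
\frac{x_1}{y_1}+\frac{x_2}{y_2}+\frac{x_3}{y_3}=0
\end{equation}
and form a Dirichlet series with one complex variable $z_j$ for each fraction. For fixed $\by$ the solutions form a lattice of rank two. Poisson summation over this lattice continues the series to a tube around $\bz=\bo$, with denominator
\[
\Pi(\bz)=s\prod_{j=1}^3z_j(s-z_j),\qquad\text{where } s=z_1+z_2+z_3.
\]
No torsor is required. The idea behind this step is due to Chambert-Loir and Tschinkel \cite{CLT1,CLT2}. Indeed, apart from three zeta factors, our series is a height zeta function of the surface \eqref{fractions} in $(\PP^1)^3$, and this surface is an equivariant compactification of $\mathbb{G}_a^2$ (see \cite[\S1]{BD}). We prove directly the little that is needed.

A general Tauberian theorem for series of this kind is due to de la Bret\`eche \cite{dlB}. We avoid both this theorem and the calculation of multiple residues by two observations. First, differentiating the smoothed count with respect to the logarithm of the size of the box multiplies the integrand by $s$, and
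\begin{equation}\label{key}
\frac{s^4}{\Pi(\bz)}=\prod_{j=1}^3\Big(\frac1{z_j}+\frac1{s-z_j}\Big).
\end{equation}
Of the eight terms on the right, six are negligible and two lead to simple poles only. Hence the fourth derivative is almost constant. (Partial fractions of this type are familiar from the theory of hyperplane arrangements \cite{BV}.) Second, the count is monotone in the size of the box. This alone forces the polynomials that arise from different smoothings to converge, so that their lower coefficients never have to be examined.

\subsection{Leitfaden}
Chapter~\ref{euler} deals with the Euler products that will come out of Poisson summation, and Chapter~\ref{weights} introduces the smoothed count. Its fourth derivative is evaluated in Chapter~\ref{analytic}. Chapter~\ref{remove} returns to the sharp count, and Chapter~\ref{peyre} identifies the constant and completes the proof of Theorem~\ref{main}.

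We write $(a;b)$ for a greatest common divisor and $[a;b;c]$ for a least common multiple. For a vector $\mathbf a$ we put $\langle\mathbf a\rangle=1+\max_j|a_j|$. Implied constants never depend on the smoothing parameter $\Delta$ introduced below.

\section{Some Euler products}\label{euler}

Let $I$ run over the seven non-empty subsets of $\{1,2,3\}$ and put $z_I=\sum_{i\in I}z_i$, so that $\Pi(\bz)=\prod_Iz_I$. We work in the tubes
\[
\TT=\{\bz\in\CC^3:-\tfrac18<\Re z_j<1\},\qquad
\TT^+=\{\bz\in\CC^3:0<\Re z_j<1\}.
\]
For $\mm=(m_1,m_2)\in\ZZ^2$ put $m_3=0$, and consider the conditions
\begin{equation}\label{cond}
(y_i;y_j)\mid m_i-m_j\qquad(1\le i<j\le3).
\end{equation}
Define
\[
D_\mm(\bz)=\sum_{\substack{\by\in\NN^3\\ \eqref{cond}\text{ holds}}}
\frac{y_1^{-z_1}y_2^{-z_2}y_3^{-z_3}}{[y_1;y_2;y_3]},\qquad
\mathfrak S=\prod_p\Big(1-\frac1p\Big)^4\Big(1+\frac4p+\frac1{p^2}\Big).
\]

\begin{lem}\label{lemeuler}
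The series $D_\mm$ converges absolutely in $\TT^+$. The function $G_\mm=\Pi D_\mm$ extends holomorphically to $\TT$, where
\[
G_\mm(\bz)\ll\langle\mm\rangle^{1/2}\langle\bz\rangle^{14}.
\]
One has $G_\bo(\bo)=\mathfrak S$, and $G_\mm(\bo)=0$ for $\mm\ne\bo$.
\end{lem}

\begin{proof}
The summand and the conditions \eqref{cond} are multiplicative in $\by$. The Euler factor at $p$ is
\[
D_{\mm,p}(\bz)=\sum p^{-\max(\nu_1,\nu_2,\nu_3)-\nu_1z_1-\nu_2z_2-\nu_3z_3},
\]
summed over integers $\nu_j\ge0$ with $p^{\min(\nu_i,\nu_j)}\mid m_i-m_j$ for $i<j$. At most $(k+1)^3$ terms have $\max\nu_j=k$, and for $\bz\in\TT$ each of them has modulus at most $p^{-5k/8}$. Hence, uniformly in $\mm$ and $\bz\in\TT$,
\begin{equation}\label{local}
D_{\mm,p}(\bz)=1+\sideset{}{'}\sum_Ip^{-1-z_I}+O(p^{-5/4}),
\end{equation}
where the sum is over those $I$ for which the $m_i$ with $i\in I$ are all congruent modulo $p$. Applied at the real point $\Re\bz$, this shows that $D_\mm$ converges absolutely in $\TT^+$.

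Let $\mathcal I$ be the set of those $I$ for which the $m_i$ with $i\in I$ are all equal. Let $M\ll\langle\mm\rangle^3$ be the product of the non-zero numbers among $|m_i-m_j|$ $(i<j)$, an empty product being $1$. By \eqref{local}, the factor at $p$ in
\[
E_\mm(\bz)=\prod_p\Big(D_{\mm,p}(\bz)\prod_{I\in\mathcal I}(1-p^{-1-z_I})\Big)
\]
is $1+O(p^{-5/4})$ for $p\nmid M$, and $1+O(p^{-5/8})$ for $p\mid M$. Thus $E_\mm$ is holomorphic in $\TT$, and $E_\mm(\bz)\ll M^{1/6}\ll\langle\mm\rangle^{1/2}$. The identity
\[
G_\mm(\bz)=E_\mm(\bz)\prod_{I\in\mathcal I}z_I\zeta(1+z_I)\prod_{I\notin\mathcal I}z_I
\]
now provides the continuation. It also provides the bound, because $z\zeta(1+z)\ll(1+|z|)^2$ for $\Re z\ge-1/2$.

If $\mm\ne\bo$, then $\{1,2,3\}\notin\mathcal I$, whence $G_\mm(\bo)=0$. If $\mm=\bo$, then $\mathcal I$ contains all seven sets, and
\[
D_{\bo,p}(\bo)=\sum_{k=0}^\infty\frac{(k+1)^3-k^3}{p^k}
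=\Big(1-\frac1p\Big)^{-3}\Big(1+\frac4p+\frac1{p^2}\Big).
\]
Hence $G_\bo(\bo)=E_\bo(\bo)=\mathfrak S$.
\end{proof}

\section{Weights}\label{weights}

\subsection{Two smooth functions}
Fix, once and for all, a smooth function $\rho\ge0$ with support in $[-1,1]$ and integral $1$. For $0<\Delta\le1$ and $t\in\RR$ put
\[
\lambda(t)=\int_\RR\rho(u)\log\max(1,|t-\Delta u|)\,du,\qquad
\phi(t)=\int_{-\infty}^{t/\Delta}\rho(u)\,du.
\]
The function $\log\max(1,|t|)$ has Lipschitz constant $1$, and $\lambda$ is its convolution with $\Delta^{-1}\rho(t/\Delta)$. Therefore
\begin{equation}\label{lambda}
|\lambda(t)-\log\max(1,|t|)|\le\Delta,\qquad
\lambda^{(k)}(t)\ll\Delta^{1-k}\quad(1\le k\le3).
\end{equation}
The function $\phi$ takes values in $[0,1]$, vanishes for $t\le-\Delta$, and equals $1$ for $t\ge\Delta$. For $1/2\le\Re\xi\le2$ its Laplace transform is
\[
\Phi(\xi)=\int_\RR\phi(t)e^{-\xi t}\,dt=\frac1\xi\int_\RR\rho(u)e^{-\Delta\xi u}\,du.
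\]
From the last integral and $k\ge0$ integrations by parts one finds that
\begin{equation}\label{Phi}
\Phi(1)=1+O(\Delta),\qquad \Phi(\xi)\ll_k\Delta^{-k}|\xi|^{-1-k}.
\end{equation}

\subsection{The smoothed count}
Let $\WW$ be the set of solutions $(\bx,\by)\in\ZZ^3\times\NN^3$ of \eqref{fractions}, without any coprimality condition. Let $V(X)$ count those with $\max(|x_j|,y_j)\le X$ for all $j$. We replace $\max(|x_j|,y_j)$ by
\[
h_j=y_j\exp\lambda(x_j/y_j),
\]
and for $L\in\RR$ we compare the functions
\[
v(L)=e^{-3L}V(e^L),\qquad
v_\Delta(L)=e^{-3L}\sum_{(\bx,\by)\in\WW}\prod_{j=1}^3\phi(L-\log h_j).
\]
By \eqref{lambda}, the factor $\phi(L-\log h_j)$ equals $1$ if $\max(|x_j|,y_j)\le e^{L-2\Delta}$, and vanishes if $\max(|x_j|,y_j)>e^{L+2\Delta}$. Thus $V(e^{L-2\Delta})\le e^{3L}v_\Delta(L)\le V(e^{L+2\Delta})$ for all $L$, or equivalently
\begin{equation}\label{sandwich}
e^{-6\Delta}v_\Delta(L-2\Delta)\le v(L)\le e^{6\Delta}v_\Delta(L+2\Delta).
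\end{equation}

\section{The analytic argument}\label{analytic}

\subsection{Poisson summation}
For $\bt=(t_1,t_2)\in\RR^2$ we write $t_3=-t_1-t_2$ and
\[
\omega(\bt)=\prod_{j=1}^3\max(1,|t_j|).
\]
The lines $t_j=0$ divide the plane into six sectors. The permutations of $t_1,t_2,t_3$ and the map $\bt\mapsto-\bt$ preserve $\omega$ and Lebesgue measure, and together they permute the sectors transitively. In the sector $t_1,t_2\ge0$ one has $|t_3|\ge\max(t_1,t_2)$, and so $\omega(\bt)\ge\max(1,t_1)^{3/2}\max(1,t_2)^{3/2}$. Hence $\omega^{-7/8}$ is integrable over $\RR^2$. In particular, the integral
\begin{equation}\label{J}
\mathfrak J=\int_{\RR^2}\frac{d\bt}{\omega(\bt)}
=6\int_0^\infty\!\!\int_0^\infty\frac{dt_1\,dt_2}{\omega(\bt)}
\end{equation}
is finite. We can now describe the Dirichlet series
\[
Z(\bz)=\sum_{(\bx,\by)\in\WW}h_1^{-1-z_1}h_2^{-1-z_2}h_3^{-1-z_3}.
\]

\begin{lem}\label{lempoisson}
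The series $Z$ converges absolutely in $\TT^+$. The function $G=\Pi Z$ extends holomorphically to $\TT$, where
\[
G(\bz)\ll\Delta^{-2}\langle\bz\rangle^{17}.
\]
Moreover, $G(\bo)=\mathfrak{SJ}+O(\Delta)$.
\end{lem}

\begin{proof}
For $\bz\in\TT$ let
\[
F_\bz(\bt)=\exp\Big(-\sum_{j=1}^3(1+z_j)\lambda(t_j)\Big),\qquad
\widehat F_\bz(\mm)=\int_{\RR^2}F_\bz(\bt)e^{-2\pi i(m_1t_1+m_2t_2)}\,d\bt.
\]
By \eqref{lambda} we have
\begin{equation}\label{F}
F_\bz(\bt)\ll\prod_{j=1}^3\max(1,|t_j|)^{-1-\Re z_j}\le\omega(\bt)^{-7/8},
\end{equation}
and the partial derivatives of $F_\bz$ with respect to $\bt$, of order at most three, are $O(\Delta^{-2}\langle\bz\rangle^3|F_\bz(\bt)|)$. Hence $\widehat F_\bz(\mm)$ is holomorphic in $\TT$. Estimating trivially if $\langle\mm\rangle\le2$, and otherwise integrating by parts three times in the variable with the larger $|m_j|$, we obtain
\begin{equation}\label{Fhat}
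\widehat F_\bz(\mm)\ll\Delta^{-2}\langle\bz\rangle^3\langle\mm\rangle^{-3}\qquad(\mm\in\RR^2).
\end{equation}

Now fix $\by\in\NN^3$, and let $\Gamma\subset\ZZ^2$ be the lattice generated by $(y_1,0)$, $(0,y_2)$ and $(y_3,y_3)$. Its determinant is the greatest common divisor of the $2\times2$ minors of these generators, that is,
\[
\det\Gamma=(y_1y_2;y_1y_3;y_2y_3)=\frac{y_1y_2y_3}{[y_1;y_2;y_3]}.
\]
A point $\mm\in\ZZ^2$ lies in $\Gamma$ if and only if the congruences $n\equiv m_j\bmod y_j$ $(1\le j\le3)$ have a common solution $n$; recall that $m_3=0$. By the Chinese remainder theorem this is equivalent to \eqref{cond}. The dual lattice $\Gamma^*$ consists of all $\bt$ with $y_jt_j\in\ZZ$ for $1\le j\le3$. Thus the substitution $t_j=x_j/y_j$ identifies $\Gamma^*$ with the set of all $\bx$ such that $(\bx,\by)\in\WW$.

Poisson's formula
\[
\sum_{\bt\in\Gamma^*}F(\bt)=\det\Gamma\sum_{\mm\in\Gamma}\widehat F(\mm)
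\]
holds for every continuous $F$ on $\RR^2$ such that $F(\bt)$ and $\widehat F(\bt)$ are $O(\langle\bt\rangle^{-2-\varepsilon})$ for some $\varepsilon>0$ (see \cite[Ch.~VII, Cor.~2.6]{SW}). At least two of the $|t_j|$ are as large as $\frac12\max_j|t_j|$. Hence, by \eqref{F} and \eqref{Fhat}, the formula applies to $F_\bz$ when $\bz\in\TT^+$. On multiplying by $\prod_j y_j^{-1-z_j}$ we find that
\[
\sum_{\bx:\,(\bx,\by)\in\WW}\ \prod_{j=1}^3h_j^{-1-z_j}
=\frac{y_1^{-z_1}y_2^{-z_2}y_3^{-z_3}}{[y_1;y_2;y_3]}
\sum_{\substack{\mm\in\ZZ^2\\ \eqref{cond}\text{ holds}}}\widehat F_\bz(\mm).
\]
We sum this over $\by$. The resulting double series on the right is majorized by $D_\bo(\Re\bz)\sum_\mm|\widehat F_\bz(\mm)|$, which is finite. For real $\bz$ all terms on the left are positive, so $Z$ converges absolutely in $\TT^+$, and there
\[
G(\bz)=\sum_{\mm\in\ZZ^2}\widehat F_\bz(\mm)G_\mm(\bz).
\]
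By Lemma~\ref{lemeuler} and \eqref{Fhat}, the terms of this series are $O(\Delta^{-2}\langle\bz\rangle^{17}\langle\mm\rangle^{-5/2})$ throughout $\TT$. This gives the continuation and the bound. At $\bz=\bo$ only the term $\mm=\bo$ survives. Finally, \eqref{lambda} shows that $e^{-3\Delta}\le\omega(\bt)F_\bo(\bt)\le e^{3\Delta}$, whence $\widehat F_\bo(\bo)=\mathfrak J+O(\Delta)$.
\end{proof}

\subsection{The fourth derivative}
We are ready to use the identity \eqref{key}.

\begin{lem}\label{lemfourth}
The function $v_\Delta$ is smooth, and for all $L\in\RR$ one has
\[
v_\Delta^{(4)}(L)=\tfrac32\mathfrak{SJ}+O(\Delta+\Delta^{-22}e^{-L/25}).
\]
\end{lem}

\begin{proof}
The function $K(\bz)=G(\bz)\Phi(1+z_1)\Phi(1+z_2)\Phi(1+z_3)$ is holomorphic in $\TT$. We apply \eqref{Phi} with a given $k$ to the factor with the largest $|z_j|$, and with $k=0$ to the other two. Together with Lemma~\ref{lempoisson}, this yields
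\begin{equation}\label{K}
K(\bz)\ll_k\Delta^{-2-k}\langle\bz\rangle^{16-k},\qquad
K(\bo)=\mathfrak{SJ}+O(\Delta).
\end{equation}
The rapid decay of $K$ justifies all differentiations and contour shifts below.

Put $\eta=1/25$, and let $\int_{(\mathbf c)}$ denote integration over $\Re\bz=\mathbf c$. Laplace inversion for the three factors $\phi(L-\log h_j)$ and the absolute convergence of $Z$ give
\[
v_\Delta(L)=\frac1{(2\pi i)^3}\int_{(\eta,\eta,\eta)}\frac{K(\bz)e^{sL}}{\Pi(\bz)}\,d\bz,
\qquad s=z_1+z_2+z_3.
\]
We differentiate four times and multiply out the product in \eqref{key}. Then $v_\Delta^{(4)}(L)$ becomes a sum of eight integrals
\begin{equation}\label{eight}
\frac1{(2\pi i)^3}\int_{(\eta,\eta,\eta)}\frac{K(\bz)e^{sL}}{\ell_1\ell_2\ell_3}\,d\bz,
\qquad \ell_j\in\{z_j,\,s-z_j\}.
\end{equation}
Call a quantity \emph{negligible} if it is $O(\Delta^{-22}e^{-\eta L})$. The case $k=20$ of \eqref{K} reads $K(\bz)\ll\Delta^{-22}\langle\bz\rangle^{-4}$. Hence an integral of the shape \eqref{eight}, in three or fewer variables, is negligible if it is taken over fixed vertical lines in $\TT$ on which $\Re s=-\eta$ and on which every factor of the denominator has non-zero real part. Up to a permutation of the indices, there are four denominators to consider.

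(i) Three terms are of the type $z_1z_2(z_1+z_2)$. We move $z_3$ to $\Re z_3=-3\eta$. No pole is met, and the integral is negligible.

(ii) Three terms are of the type $z_1(z_1+z_3)(z_1+z_2)$. We move $z_1$ to $\Re z_1=3\eta$, and then $z_2$ and $z_3$ to real part $-2\eta$. All three factors keep real part at least $\eta$, and the integral is again negligible.

(iii) One term has the denominator $z_1z_2z_3$. We move $z_1$ to $\Re z_1=-3\eta$, passing a simple pole at $z_1=0$. In the residue we move $z_2$ to $\Re z_2=-2\eta$, and in the residue at $z_2=0$ we move $z_3$ to $\Re z_3=-\eta$. The three shifted integrals are negligible, and the last residue is $K(\bo)$.

(iv) One term has the denominator $(s-z_1)(s-z_2)(s-z_3)$. We substitute $\bz=A\bw$, where $z_j=w_1+w_2+w_3-2w_j$. The real matrix $A$ has determinant $4$ and fixes $(\eta,\eta,\eta)$. Also $s=w_1+w_2+w_3$ and $s-z_j=2w_j$. The term therefore equals
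\[
\frac12\cdot\frac1{(2\pi i)^3}\int_{(\eta,\eta,\eta)}
\frac{K(A\bw)e^{(w_1+w_2+w_3)L}}{w_1w_2w_3}\,d\bw.
\]
We shift $\bw$ as in (iii). During these shifts the real parts of the coordinates of $A\bw$ stay in $[-3\eta,5\eta]$, so that $A\bw\in\TT$. We obtain $\frac12K(\bo)$ and a negligible error.

The total is $\frac32K(\bo)$ up to a negligible error, and the lemma follows from \eqref{K}.
\end{proof}

\section{Removing the weights}\label{remove}

The passage to the sharp count uses nothing but \eqref{sandwich} and Lemma~\ref{lemfourth}. Put $C=\mathfrak{SJ}/16$, so that $\frac32\mathfrak{SJ}=4!\,C$.

\begin{lem}\label{lemsharp}
There is a real polynomial $R$ of degree $4$ with leading coefficient $C$ such that
\[
V(X)=X^3R(\log X)+O(X^{3-1/600})\qquad(X\ge1).
\]
\end{lem}

\begin{proof}
We first take $\Delta=1$ in Lemma~\ref{lemfourth} and integrate four times. This gives $v_1(L)\ll(1+L)^4$ for $L\ge0$. Since $v(L)=0$ for $L<0$, the second inequality in \eqref{sandwich} shows that $v(L)\ll(1+|L|)^4$. The first inequality in \eqref{sandwich} then yields
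\begin{equation}\label{crude}
v_\Delta(L)\ll(1+|L|)^4
\end{equation}
uniformly in $\Delta$. We shall also use the following consequence of the equivalence of norms on a space of finite dimension: if a polynomial of degree at most $4$ is bounded by $B$ on $[k,k+1]$, then its Taylor coefficients at $k$ are $O(B)$.

For $k\in\NN$ choose $\Delta=\Delta_k=e^{-k/575}$, so that $\Delta^{-22}e^{-k/25}=\Delta$. By Lemma~\ref{lemfourth}, the fourth derivative of $v_{\Delta_k}(L)-CL^4$ is $O(\Delta_k)$ for $|L-k|\le3$. Taylor's theorem therefore supplies a real polynomial $R_k$ with leading term $CL^4$ such that
\[
v_{\Delta_k}(L)=R_k(L)+O(\Delta_k)\qquad(|L-k|\le3).
\]
In this range $R_k(L)\ll k^4$ by \eqref{crude}, and hence also $R_k'(L)\ll k^4$. Inserting this into both sides of \eqref{sandwich}, we deduce that
\begin{equation}\label{window}
v(L)=R_k(L)+O(k^4\Delta_k)\qquad(|L-k|\le1).
\end{equation}

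The left hand side of \eqref{window} does not depend on $k$. Consequently $R_{k+1}-R_k$ is $O(k^4\Delta_k)$ on $[k,k+1]$, and so
\[
R_{k+1}(L)-R_k(L)\ll k^4\Delta_k(1+|L-k|)^4\qquad(L\in\RR).
\]
It follows that the $R_k$ converge to a real polynomial $R$ with leading term $CL^4$, and that for $|L-k|\le1$ one has
\[
R(L)-R_k(L)\ll\sum_{l\ge k}l^4\Delta_l(2+l-k)^4\ll k^4\Delta_k.
\]
By \eqref{window} we conclude that $v(L)=R(L)+O(e^{-L/600})$ for all $L\ge0$. With $L=\log X$ this is the lemma.
\end{proof}

\section{The leading constant}\label{peyre}

A point counted by $N(P)$ has two representatives with coprime integral coordinates. The sign changes $(x_j,y_j)\mapsto(-x_j,-y_j)$ show that \eqref{cubic} has exactly $8V(X)$ integral solutions with $y_1y_2y_3\ne0$ and $|x_j|,|y_j|\le X$. With $X=P^{1/3}$, M\"obius inversion therefore gives
\[
N(P)=4\sum_{d\le X}\mu(d)V(X/d).
\]
We insert Lemma~\ref{lemsharp}. The error terms add up to $O(X^{3-1/600})$. In the main term we extend the sum to all $d$, at the cost of $O(\sum_{d>X}(X/d)^2)=O(X)$. This proves the asymptotic formula in Theorem~\ref{main} with
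\[
Q(L)=4\sum_{d=1}^\infty\frac{\mu(d)}{d^3}R\Big(\frac L3-\log d\Big).
\]
The coefficient of $L^4$ is $4C/(81\zeta(3))=\mathfrak{SJ}/(324\zeta(3))$. Since
\[
\Big(1-\frac1{p^3}\Big)\Big(1+\frac4p+\frac1{p^2}\Big)
=\Big(1-\frac1p\Big)\Big(1+\frac5p+\frac6{p^2}+\frac5{p^3}+\frac1{p^4}\Big),
\]
the number $\mathfrak S/\zeta(3)$ is the Euler product in \eqref{constant}.

It remains to evaluate $\mathfrak J$, an integral that also occurs in \cite[\S3]{BD}. We split the quadrant in \eqref{J} along the lines $t_1=1$ and $t_2=1$. With $r=t_1+t_2$, the unit square contributes
\[
\frac12+\int_1^2\frac{2-r}{r}\,dr=2\log2-\frac12.
\]
In view of the formula
\[
\int_1^\infty\frac{du}{u(t+u)}=\frac{\log(1+t)}{t},
\]
the two half strips and the region $t_1,t_2\ge1$ contribute
\[
2\int_0^1\frac{\log(1+t)}{t}\,dt=\frac{\pi^2}{6}
\qquad\text{and}\qquad
\int_1^\infty\frac{\log(1+t)}{t^2}\,dt=2\log2,
\]
respectively. Hence $\mathfrak J=\pi^2+24\log2-3$. This confirms \eqref{constant}, and Theorem~\ref{main} is proved.

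\end{document}
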